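\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{{\bf C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Y}{{\cal Y}}

\title{Zhu's algebra and the $C_2$-algebra for the minimal series $W$-algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the simple principal $W$-algebras $W_n(p,q)$ of $sl_n$ at all non-degenerate admissible levels. We prove that the $C_2$-algebra of $W_n(p,q)$ is the associated graded algebra of its Zhu algebra, which answers a question of Gaberdiel and Gannon for this family. We also find its Hilbert series.
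\end{abstract}

\section{Introduction}

Zhu [Z] attached two algebras to a vertex operator algebra (VOA) $V$. The associative algebra $A(V)$ classifies the irreducible modules. The Poisson algebra $R(V)=V/C_2(V)$ governs finiteness properties and the differential equations for trace functions. There is always a surjection $R(V)\to\gr A(V)$. Gaberdiel and Gannon [GG] asked for which rational VOAs it is an isomorphism, and observed that it is not one for the affine VOA of type $E_8$ at level one.

Positive answers were obtained for affine VOAs of types $A$ and $C$ at positive integer levels [FFL], [FL], and recently for classically free VOAs [SZ]. Among the minimal series $W$-algebras $W_n(p,q)$, the answer is known for the Virasoro case $n=2$ ([FFu], [Wa], [GG]) and for the parafermion algebras $W_n(n+1,n+2)$ [ALY]. The boundary case $p=n$ has been studied in connection with Argyres--Douglas theories ([XY]; see also [AY]), and we claim no novelty for it. One non-rational example of type $D_4$ is treated in [AV]. The theorem of [SZ] cannot cover the whole series, since already $W_2(p,q)$ is not classically free for $p,q>2$ [EH]. To our knowledge the question has been open for general $(n,p,q)$.

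Our aim is to settle it for every $n\ge2$ and all coprime $p,q\ge n$. For $V=W_n(p,q)$ we prove that
$$R(V)\cong\gr A(V),\qquad \dim R(V)=\frac1n\binom{p-1}{n-1}\binom{q-1}{n-1}$$
(Theorem \ref{main}), and that the Hilbert series of $R(V)$ is
\begin{equation}\label{hilb}
\frac{1-t}{1-t^n}\binom{q-1}{n-1}_t\ \sum_{j=0}^{p-n}t^{j(q-n+1)}\binom{j+n-2}{j}_t
\end{equation}
(Theorem \ref{series}). Here $\binom{\cdot}{\cdot}_t$ is the Gaussian binomial coefficient.

For $sl_2$ at admissible level, Adamovi\'c and Milas [AM] project the singular vector to Zhu's algebra and obtain a product of linear factors, whose zeros are the highest weights of the irreducible modules. We use a similar product in arbitrary rank. It comes from two auxiliary modules rather than from the vacuum singular vector, and its factors have the highest weights built into their coefficients. To transfer this information to $R(V)$ we use an intertwining operator and a variant of Nahm's inequality for fusion products [N], [Mi]. The Hilbert series is then bounded by means of polynomials vanishing at the highest weights.

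In the last section we connect the result with conformal blocks on the torus. A determinant argument, modelled on the Wronskian identities of Milas [M] for $n=2$, shows that the bound is attained.

\section{Preliminaries}

\subsection{Vertex operator algebras and modules}

We follow [FHL] and write $Y(u,z)=\sum u_{(j)}z^{-j-1}$. Our VOAs are graded by non-negative integers, with $V_0=\C{\bf 1}$. A module $M=\bigoplus_{i\ge0}M_i$ has finite-dimensional homogeneous spaces, and $L_0$ acts on $M_i$ as $\Delta+i$ for a fixed $\Delta$. Its contragredient is $M^*$. If $V$ is simple and $V_1=0$, then $V^*\cong V$ [Li].

Let $\Y$ be an intertwining operator of type $\binom{M}{T\ T'}$. We regard $\Y(v,1)v'$ as an element of $\prod_iM_i$. Let $f\in\C[z^{\pm1},(z-1)^{-1}]$ have the expansions $\sum f^0_jz^j$, $\sum f^1_j(z-1)^j$ and $\sum f_j^\infty z^j$ at $0$, $1$ and $\infty$. The Jacobi identity gives
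\begin{equation}\label{jac}
\sum_jf_j^\infty u_{(j)}\Y(v,1)v'=\sum_jf_j^1\,\Y(u_{(j)}v,1)v'+\sum_jf_j^0\,\Y(v,1)u_{(j)}v'.
\end{equation}

\subsection{The algebras $A(V)$ and $R(V)$}

For a $V$--module $M$, let $C_2(M)$ be the span of all $u_{(j)}v$ with $j\le-2$, and put $R(M)=M/C_2(M)$. Then $R(V)$ is a graded Poisson algebra and $R(M)$ is a graded Poisson module over it, with
$$\bar u\cdot\bar v=\overline{u_{(-1)}v},\qquad\theta_{\bar u}(\bar v)=\{\bar u,\bar v\}=\overline{u_{(0)}v}.$$
If the bracket of $R(V)$ is zero, the operators $\theta_P$, $P\in R(V)$, are $R(V)$--linear and commute with each other.

Zhu's algebra $A(V)$ is filtered by the images of the spaces $\bigoplus_{i\le d}V_i$. The identity of $V$ induces a surjection of graded algebras
\begin{equation}\label{surj}
R(V)\longrightarrow\gr A(V).
\end{equation}
Taking top levels is a bijection from irreducible positive energy $V$--modules to irreducible $A(V)$--modules [Z].

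\subsection{Vertex operator algebras associated to Drinfeld--Sokolov reduction}

Let $\g=sl_n$, identified with $\g^*$ by the trace form, and let $\h^*=\{\xi\in\C^n:\sum\xi_i=0\}$. Write $\rho$ for the Weyl vector and $\omega_1,\dots,\omega_{n-1}$ for the fundamental weights. Let $\Sigma\subset\g$ be the Kostant slice, so that $\C[\Sigma]=\C[\g]^{\g}=\C[\h^*]^{S_n}$.

For $\kappa\ne0$, let $W^\kappa$ be the universal principal $W$-algebra of $\g$ at level $k=\kappa-n$. Let $V_\lambda$ be the irreducible $\g$--module with dominant integral highest weight $\lambda$. We denote by $T^\kappa_\lambda$ the Drinfeld--Sokolov reduction of the Weyl module of level $k$ induced from $V_\lambda$. The following facts are known.

\begin{theorem}\label{facts}
\begin{itemize}
\item[(a)] {\rm([A1], [A3])} We have $W_1^\kappa=0$. The algebra $R(W^\kappa)=\C[\Sigma]$ has zero Poisson bracket. We have $A(W^\kappa)=\C[\h^*]^{S_n}$, filtered by degree, and (\ref{surj}) is the identity of $\C[\h^*]^{S_n}$.

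Let $L^\kappa(\xi)$ be the irreducible module on whose top level $A(W^\kappa)$ acts by evaluation at $\xi$. Then $L^\kappa(\xi)^*\cong L^\kappa(-\xi)$. Its lowest conformal weight $\Delta$ and the central charge $c$ satisfy
$$\Delta-\frac c{24}=\frac{|\xi|^2}{2\kappa}-\frac{n-1}{24}.$$

\item[(b)] {\rm([FFr], see also [AF])} There is an isomorphism $W^\kappa\cong W^{1/\kappa}$ under which $L^\kappa(\xi)$ corresponds to $L^{1/\kappa}(-\xi/\kappa)$.

\item[(c)] {\rm([A2], [A3, \S7])} The Poisson module $R(T^\kappa_\lambda)$ is the Hamiltonian reduction of $\C[\g]\otimes V_\lambda$. Thus it is the free module $\C[\Sigma]\otimes V_\lambda$, and for an invariant polynomial $P$ the operator $\theta_P$ acts on the fibre $V_\lambda$ over $X\in\Sigma$ as the element $dP_X\in\g$.

\item[(d)] {\rm([FKW], [A1], [A2])} Let $\kappa=p/q$ with $p,q\ge n$ coprime, and let $\lambda$ have level at most $p-n$. Then $L^\kappa(\lambda+\rho-\kappa\rho)$ is a quotient of $T^\kappa_\lambda$.
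\end{itemize}
\end{theorem}

In (c), the description of $\theta_P$ follows from the Leibniz rule, since $P$ is Poisson central in $\C[\g]$. In (d), the irreducible module is the reduction of the irreducible quotient of the Weyl module, and the reduction functor is exact. Some authors replace $\xi$ by $-\xi$ at all levels. This does not affect what follows.

\section{The algebra $R(V)$ for the VOA $W_n(p,q)$}

\subsection{Minimal series representations}

From now on $p,q\ge n$ are coprime, $\kappa=p/q$, $W=W^\kappa$, and $V=W_n(p,q)$ is the simple quotient of $W$. Put
$$a=p-n,\qquad b=q-n,\qquad m=n-1,\qquad D=\binom{p-1}{m}\binom{q-1}{m}.$$
We use the coordinate $x=q\xi$ on $\h^*$ and write $L(x)=L^\kappa(\xi)$.

Let $\Pi$ be the set of pairs $(\alpha,\beta)$ of $n$-tuples of positive integers with $\sum\alpha_i=p$ and $\sum\beta_i=q$. It has $D$ elements. For $(\alpha,\beta)\in\Pi$ set
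$$\nu_i=q\alpha_i-p\beta_i,$$
and define $x(\alpha,\beta)\in\h^*$ by $x_i-x_{i+1}=\nu_i$, with indices modulo $n$. This is consistent because $\sum\nu_i=0$. Let ${\cal X}\subset\h^*/S_n$ be the set of orbits of these points.

\begin{theorem}\label{class} {\rm([FKW], [A2], [A3])}
The VOA $V$ is rational and $C_2$-cofinite. Its irreducible modules are the $L(x)$ with $x\in{\cal X}$. Two elements of $\Pi$ give the same module exactly when they differ by a simultaneous cyclic rotation.
\end{theorem}

If a rotation of order $e$ fixes $(\alpha,\beta)$, then $e$ divides both $p$ and $q$. So the rotations act freely, and $|{\cal X}|=D/n$.

\begin{lemma}\label{subset}
If $S$ is a non-empty proper subset of $\{1,\dots,n\}$, then $\sum_{i\in S}\nu_i\ne0$. In particular the coordinates of $x(\alpha,\beta)$ are distinct.
\end{lemma}
{\em Proof.} Otherwise $p$ would divide $\sum_{i\in S}\alpha_i$, which lies strictly between $0$ and $p$. $\Box$

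\medskip
Our two auxiliary modules are
$$T=T^\kappa_{a\omega_1},\qquad T'=T^{1/\kappa}_{b\omega_1}.$$
The second is a $W$--module by Theorem \ref{facts}(b).

\begin{lemma}\label{dual}
There is an irreducible $V$--module $J$ such that $J$ is a quotient of $T$ and $J^*$ is a quotient of $T'$.
\end{lemma}
{\em Proof.} Put $\delta=p-q$, and write weights modulo $(1,\dots,1)$. By Theorem \ref{facts}(b) and (d), $T$ and $T'$ have quotients $L(x)$ and $L(x')$, where
$$x=(\delta+qa,\,2\delta,\dots,n\delta),\qquad x'=(\delta-pb,\,2\delta,\dots,n\delta).$$
We have $x=x(\alpha,\beta)$ for $\alpha=(a+1,1,\dots,1)$ and $\beta=(1,\dots,1,b+1)$. Hence $J=L(x)$ is a $V$--module. Since $qa-pb=n\delta$, the numbers $(n+2)\delta-x_i$ are a permutation of the $x_i'$. Therefore $L(x')\cong L(-x)\cong J^*$. $\Box$

\subsection{A factorization formula}

Let $N=R(T)\otimes_{R(W)}R(T')$. For $P\in R(W)=\C[\h^*]^{S_n}$, let $\theta_P$ act on $N$ as $\theta_P\otimes1+1\otimes\theta_P$.

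\begin{proposition}\label{factor}
The graded $R(W)$--module $N$ is free of rank $D$, and
$$\det(\theta_P|_N)=\prod_{(\alpha,\beta)\in\Pi}\Bigl(\sum_{i=1}^n(q\alpha_i-p\beta_i)\frac{\partial P}{\partial x_i}\Bigr).$$
\end{proposition}
{\em Proof.} The weights of $V_{a\omega_1}=S^a\C^n$ are $\alpha-\frac pn(1,\dots,1)$, and those of $V_{b\omega_1}$ are $\beta-\frac qn(1,\dots,1)$. All have multiplicity one. Freeness and the rank now follow from Theorem \ref{facts}(c).

It suffices to check the formula at points $x$ with distinct coordinates. There the corresponding point of $\Sigma$ is semisimple. The eigenvalues of $\theta_P$ on the fibre of $R(T)$ are therefore the derivatives of $P$ along the weights of $V_{a\omega_1}$, taken in the variable $\xi=x/q$.

By Theorem \ref{facts}(a) and (b), the isomorphism $R(W^\kappa)\cong R(W^{1/\kappa})$ is the substitution $\check\xi=-\xi/\kappa=-x/p$. So the eigenvalues on the fibre of $R(T')$ are the derivatives of $P$ along the weights of $V_{b\omega_1}$, taken in the variable $-x/p$. Adding, we obtain the derivatives in $x$ along the vectors $q\alpha-p\beta$. $\Box$

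\medskip
The algebra $R(W)$ is freely generated by $P_j=\frac1{j+1}\sum_ix_i^{j+1}$, $1\le j\le m$. Write $\theta_j=\theta_{P_j}$. This operator has degree $j$.

\begin{proposition}\label{length}
The space $\bar N=N/\sum_j\theta_jN$ has dimension $D/n$.
\end{proposition}
{\em Proof.} Suppose that the fibre of $\bar N$ at $x$ is non-zero. Then $\det\theta_P$ vanishes at $x$ for every $P=\sum c_jP_j$. By Proposition \ref{factor} this determinant is a product of linear forms in $(c_j)$, so one of the forms is identically zero. Thus, for some $(\alpha,\beta)$,
$$\sum_i\nu_ix_i^j=0\qquad(0\le j\le n-1).$$
By the Vandermonde determinant, the sum of the $\nu_i$ over each maximal set of equal coordinates of $x$ is zero. Lemma \ref{subset} forces all coordinates to be equal, so $x=0$. Hence $\bar N$ is finite-dimensional.

Being free of finite rank over $R(W)$, the module $N$ is Cohen--Macaulay of dimension $m$ over the polynomial ring $R(W)[\theta_1,\dots,\theta_m]$. We have just shown that the $\theta_j$ are a system of parameters for $N$. They are therefore a regular sequence. Let $G(t)$ be the generating polynomial of the degrees of a homogeneous basis of $N$. Then $\bar N$ has Hilbert series
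$$G(t)\prod_{j=1}^m\frac{1-t^j}{1-t^{j+1}}=G(t)\frac{1-t}{1-t^n}.$$
Let $t\to1$ and use $G(1)=D$. $\Box$

\subsection{Fundamental lemma}

\begin{lemma}\label{fund}
We have $\dim R(V)\le\dim\bar N$.
\end{lemma}
{\em Proof.} Apply skew-symmetry and then the adjoint construction [FHL, \S5] to the action of $V$ on $J$. This gives an intertwining operator of type $\binom{V^*}{J\ J^*}$. On the top levels, its value on ${\bf 1}$ is a non-zero multiple of the canonical pairing.

Using $V^*\cong V$ and Lemma \ref{dual}, we get an intertwining operator $\Y$ of $W$--modules of type $\binom{V}{T\ T'}$. For some $v,v'$, the vector $\Y(v,1)v'$ has a non-zero component in $V_0$. Since $R(V)$ is graded and finite-dimensional, we can define
$$\Phi:T\otimes T'\to R(V),\qquad\Phi(v\otimes v')=\overline{\Y(v,1)v'}.$$

Let $u\in W$ be homogeneous. Then $u_{(j)}V\subset C_2(V)$ for $j\le-2$. The same holds for $j=0$, because the bracket of $R(V)$ is zero. Take $f=z^{-r}$, $f=(z-1)^{-r}$ with $r\ge1$, and $f=1$ in (\ref{jac}). We obtain
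\begin{align}
\Phi(v\otimes u_{(-r)}v')+\sum_{j\ge0}\binom{-r}{j}\Phi(u_{(j)}v\otimes v')&=\delta_{r,1}\,\bar u\,\Phi(v\otimes v'),\label{r1}\\
\Phi(u_{(-r)}v\otimes v')+\sum_{j\ge0}(-1)^{r+j}\binom{-r}{j}\Phi(v\otimes u_{(j)}v')&=\delta_{r,1}\,\bar u\,\Phi(v\otimes v'),\label{r2}\\
\Phi(u_{(0)}v\otimes v')+\Phi(v\otimes u_{(0)}v')&=0.\label{r3}
\end{align}
By (\ref{r1}) with $r=1$, the image of $\Phi$ is an ideal. It contains an element with non-zero constant term, and such an element is a unit. Hence $\Phi$ is surjective.

Filter $R(V)$ by $F_d=\Phi\bigl(\bigoplus_{i+i'\le d}T_i\otimes T'_{i'}\bigr)$. Then $\Phi$ induces a graded surjection $T\otimes T'\to\gr^FR(V)$. For homogeneous $v,v'$, every term under the summation signs in (\ref{r1}) and (\ref{r2}) has smaller total degree than the first term. Consequently the graded surjection kills the following elements:
\begin{itemize}
\item $T\otimes C_2(T')$ and $C_2(T)\otimes T'$, by (\ref{r1}) and (\ref{r2}) with $r\ge2$;
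\item $u_{(-1)}v\otimes v'-v\otimes u_{(-1)}v'$, by the difference of (\ref{r2}) and (\ref{r1}) with $r=1$;
\item $u_{(0)}v\otimes v'+v\otimes u_{(0)}v'$, by (\ref{r3}).
\end{itemize}
So it factors through $\bar N$. $\Box$

\subsection{The main theorem}

Let $I\subset\C[\h^*]^{S_n}$ be the ideal of polynomials vanishing on ${\cal X}$. Let $\gr I$ be the ideal of their top degree forms.

\begin{theorem}\label{main}
For all $n\ge2$ and all coprime $p,q\ge n$, the map (\ref{surj}) is an isomorphism for $V=W_n(p,q)$. We have
$$R(V)\cong\C[\h^*]^{S_n}/\gr I,\qquad\dim R(V)=\frac1n\binom{p-1}{n-1}\binom{q-1}{n-1}.$$
\end{theorem}
{\em Proof.} By Theorem \ref{class}, the quotient $A(V)$ of $\C[\h^*]^{S_n}$ maps onto $\C[\h^*]^{S_n}/I$. Together with (\ref{surj}), Lemma \ref{fund} and Proposition \ref{length}, this gives
$$D/n=|{\cal X}|\le\dim A(V)\le\dim R(V)\le\dim\bar N=D/n.$$
All the inequalities are therefore equalities. $\Box$

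\begin{remark}\rm
Let $L(k,0)$ be the simple affine VOA of $sl_n$ at level $k=-n+p/q$. By [A2], $R(V)$ is the restriction of $R(L(k,0))$ to $\Sigma$. So the $C_2$-scheme of $L(k,0)$ has multiplicity $D/n$ along the nilpotent cone.
\end{remark}

\begin{remark}\rm
Lemma \ref{subset} is special to type $A$. We do not know whether Theorem \ref{main} holds for the minimal series of the other simple Lie algebras.
\end{remark}

\section{Polynomials vanishing at the highest weights}

Let $H(t)$ be the Hilbert series of $R(V)$. Put $[n]=1+t+\dots+t^m$ and
$$K(t)=\binom{b+m}{m}_t\,h_a(1,t^{b+1},t^{b+2},\dots,t^{b+m}),$$
where $h_a$ is the complete symmetric polynomial. Formula (\ref{hilb}) says that $[n]H=K$. In this section we prove an inequality between the two sides.

Let ${\cal S}=\C[y_1,\dots,y_m]^{S_m}$. For $\ve=(\ve_1,\ve_2,\ve_3)\in\C^3$ consider the $D$ points, not necessarily distinct, given by
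\begin{equation}\label{pts}
y_l=\ve_1i_l+\ve_2j_l+\ve_3l,\qquad 0\le i_1\le\dots\le i_m\le a,\quad0\le j_1\le\dots\le j_m\le b.
\end{equation}
Let $\rk_d(\ve)$ be the rank of the evaluation map ${\cal S}_{\le d}\to\C^D$.

\begin{lemma}\label{rank}
We have $\sum_d\rk_d(q,-p,q-p)\,t^d=[n]H(t)/(1-t)$.
\end{lemma}
{\em Proof.} Put $y_l=x_{n-l}-x_n$. Then ${\cal S}=\C[\h^*]^{S_{n-1}}$,which is free over $\C[\h^*]^{S_n}$ with basis $1,x_n,\dots,x_n^m$. By Theorem \ref{main}, the filtered algebra ${\cal S}/I{\cal S}$ has dimension $D$, and its associated graded algebra has Hilbert series $[n]H$.

By Lemma \ref{subset}, the preimage of ${\cal X}$ in $\h^*/S_{n-1}$ has $D$ points. So $I{\cal S}$ is its vanishing ideal. These points are the $x(\alpha,\beta)$, because rotating $(\alpha,\beta)$ rotates the coordinates. They satisfy $y_l=\nu_{n-1}+\dots+\nu_{n-l}$, which is (\ref{pts}) for $\ve=(q,-p,q-p)$. $\Box$

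\medskip
Fix an irrational number $\gamma$. Define $g_j\in{\cal S}$ by the complex power
$$g(z)=\prod_{l=1}^m(1-y_lz)^\gamma=\sum_jg_jz^j,$$
with $g_j=0$ for $j<0$. Let ${\cal I}\subset{\cal S}$ be generated by the maximal minors of the matrix $(g_{b+1+j-i})$, where $0\le i\le a$ and $0\le j\le a+m-1$.

\begin{lemma}\label{det}
The Hilbert series of ${\cal S}/{\cal I}$ is $K(t)$.
\end{lemma}
{\em Proof.} At a zero of ${\cal I}$ there is a polynomial $Q_1\ne0$ of degree at most $a$ such that
\begin{equation}\label{pade}
[z^r]\,g(z)Q_1(z)=0\qquad(b+1\le r\le a+b+m).
\end{equation}
So $gQ_1=Q_2+O(z^{a+b+m+1})$, where $Q_2\ne0$ has degree at most $b$. Put $B=\prod(1-y_lz)$. The expression
$$B(Q'Q_1-QQ_1')-\gamma B'QQ_1$$
vanishes for $Q=gQ_1$. For $Q=Q_2$ it is therefore $O(z^{a+b+m})$. It is also a polynomial of degree less than $a+b+m$, so it is zero. Hence $g$ is a rational function, and all $y_l$ are zero.

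Thus ${\cal I}$ has the expected codimension $m$, and the Eagon--Northcott complex resolves ${\cal S}/{\cal I}$. This complex is the direct image of the Koszul complex of the equations (\ref{pade}) on the projective space ${\bf P}^a$ of polynomials $Q_1$ (see [We]).

Write $(z;t)_r=\prod_{j=0}^{r-1}(1-zt^j)$ and $(t)_r=(t;t)_r$. The fixed point formula, at the points $Q_1=z^i$, gives the Hilbert series
$$\frac1{(t)_m}\sum_{i=0}^a\frac{\prod_{r=b+1}^{a+b+m}(1-t^{r-i})}{\prod_{0\le l\le a,\,l\ne i}(1-t^{l-i})}
=\sum_{i=0}^{\min(a,b)}\frac{(-1)^it^{i(i+1)/2}\,(t)_{a+b+m-i}}{(t)_i(t)_{a-i}(t)_{b-i}(t)_m}.$$
Multiply by $z^a$ and sum over $a\ge0$. The two forms of the $t$-binomial theorem give
$$\binom{b+m}m_t\frac{(zt;t)_b}{(z;t)_{b+m+1}}=\binom{b+m}m_t\frac1{(1-z)(zt^{b+1};t)_m}.$$
The coefficient of $z^a$ in this series is $K(t)$. $\Box$

\medskip
Call a partition $\lambda$ a {\em hook partition} if $\lambda_{a+1}\le b$. Let $\Lambda=\C[\pi_1,\pi_2,\dots]$ be the ring of symmetric functions, with power sums $\pi_r$. We need two known results.

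\begin{theorem}\label{hook}
\begin{itemize}
\item[(a)] {\rm([Mac, I.3])} The kernel of the map $\pi_r\mapsto\sum_{j=1}^aw_j^r-\sum_{l=1}^bz_l^r$ is spanned by the Schur functions $s_\lambda$ for which $\lambda$ is not a hook partition.
\item[(b)] {\rm([SV])} Let $\ve_2/\ve_1$ be generic. Consider the homogeneous polynomials $F(w,z)$ of degree $d$ that are symmetric in $w_1,\dots,w_a$ and in $z_1,\dots,z_b$, and satisfy $\ve_2\partial_{w_1}F=\ve_1\partial_{z_1}F$ on $w_1=z_1$. The dimension of this space is the number of hook partitions of $d$.
\end{itemize}
\end{theorem}

If $ab=0$, the last condition in (b) is void. The construction below is suggested by the coincidences between truncations of $W_{1+\infty}$ [PR], but uses no result about them.

\begin{proposition}\label{ineq}
The series $(K-[n]H)/(1-t)$ has non-negative coefficients.
\end{proposition}
{\em Proof.} Put $\ell=a\ve_1+b\ve_2+m\ve_3$. Define filtered homomorphisms $\phi_\ve:\Lambda\to\C[w,z]$ and $\psi_\ve:\Lambda\to{\cal S}$ by
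\begin{align*}
\phi_\ve(\pi_r)&=\sum_{j=1}^a\int_{w_j}^{w_j+\ve_1}s^r\,ds+\sum_{l=1}^b\int_{z_l}^{z_l+\ve_2}s^r\,ds,\\
\psi_\ve(\pi_r)&=\int_0^\ell s^r\,ds-\sum_{l=1}^m\int_{y_l-\ve_3}^{y_l}s^r\,ds.
\end{align*}
Fix $d$, and put $U_\ve=\Lambda_{\le d}\cap\ker\phi_\ve$.

{\em Step 1. The polynomials in $\psi_\ve(U_\ve)$ vanish at the points (\ref{pts}).}

For each such point there is a walk from $0$ to $\ell$ with $a$ steps $\ve_1$, $b$ steps $\ve_2$ and $m$ steps $\ve_3$, in which the last-named steps end at $y_1,\dots,y_m$. Let $w_j$ and $z_l$ be the starting points of the other steps. Additivity of the integral gives $\psi_\ve(F)(y)=\phi_\ve(F)(w,z)$ for every $F\in\Lambda$.

{\em Step 2. The spaces $U_\ve$ form a vector bundle near $\ve^0=(1,-1,\gamma)$.}

Each $\phi_\ve(F)$ takes the same value at $(w_1,z_1)=(s,s+\ve_1)$ and at $(s+\ve_2,s)$. So its top degree form satisfies the conditions of Theorem \ref{hook}(b). Hence the rank of $\phi_\ve$ on $\Lambda_{\le d}$ is at most the number of hook partitions of size at most $d$. This holds for generic $\ve$, and so for all $\ve$.

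At $\ve^0$ there are generators $\tilde\pi_r=\pi_r+(\mbox{terms of lower degree})$ with
$$\phi_{\ve^0}(\tilde\pi_r)=\sum_jw_j^r-\sum_l(z_l-1)^r.$$
By Theorem \ref{hook}(a) the bound is attained at $\ve^0$. The rank is therefore constant near $\ve^0$.

{\em Step 3. The top degree forms of $\psi_{\ve^0}(U_{\ve^0})$ contain ${\cal I}$ in degrees at most $d$.}

The associated graded map of $\psi_{\ve^0}$ sends $\pi_r$ to $-\gamma\sum_ly_l^r$. It is surjective, and it sends $h_j$ to $g_j$. By the Jacobi--Trudi formula, the minors generating ${\cal I}$ are, up to sign, images of Schur functions $s_\lambda$ with $\lambda_{a+1}>b$. The corresponding elements $s_\lambda(\tilde\pi)$ lie in the ideal $\ker\phi_{\ve^0}$. This proves the claim.

By Step 2, $\dim\psi_\ve(U_\ve)\ge\dim\psi_{\ve^0}(U_{\ve^0})$ for generic $\ve$. Steps 1 and 3 then give
$$\rk_d(\ve)\le\dim({\cal S}/{\cal I})_{\le d}.$$
This holds for generic $\ve$, and so for all $\ve$. Now apply Lemmas \ref{rank} and \ref{det}. $\Box$

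\section{Connection with conformal blocks on the torus}

For $x\in{\cal X}$ and $v\in V$ consider the one-point function
$$Z_x(v,\tau)={\rm tr}_{L(x)}\,o(v)\,e^{2\pi i\tau(L_0-c/24)}.$$
Let $V=\bigoplus V_{[e]}$ be the grading of Zhu's isomorphic VOA $(V,Y[\ ,\ ])$, whose modes we write as $u[j]$. Since $V$ is rational and $C_2$-cofinite, the functions $Z_x$ are holomorphic on the upper half plane and have the following properties [Z].
\begin{itemize}
\item[(i)] $Z_x(u[-2]v)$ is a $\C[E_4,E_6]$--linear combination of the $Z_x(u[j]v)$ with $j\ge2$.
\item[(ii)] $\partial_\tau Z_x(v)$ is a $\C[E_2,E_4,E_6]$--linear combination of functions $Z_x(v')$.
\item[(iii)] For $v\in V_{[e]}$, the vector $(Z_x(v))_{x\in{\cal X}}$ is modular of weight $e$, for a representation of $SL_2({\bf Z})$ that does not depend on $v$.
\end{itemize}
The combinations in (i) and (ii) do not depend on $x$.

Lift a homogeneous basis of $R(V)$ to homogeneous vectors of $V$, of degrees $e_1,\dots,e_{D/n}$. Let $v_i\in V_{[e_i]}$ be their images under Zhu's isomorphism, which changes each vector only by terms of lower $L_0$-weight. Put $E=\sum e_i=H'(1)$.

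\begin{theorem}\label{torus}
The determinant $\det\bigl(Z_x(v_i,\tau)\bigr)$ is a non-zero multiple of $\eta(\tau)^{2E}$, and
$$E=\frac Dn\cdot\frac m2\Bigl(\frac{2ab}n+a+b-1\Bigr).$$
\end{theorem}
{\em Proof.} Call the determinant ${\cal D}(\tau)$. By Theorem \ref{main}, the classes of the $v_i$ form a basis of $A(V)$, which is the algebra of functions on ${\cal X}$. So the matrix of the $o(v_i)$ on the one-dimensional top levels is invertible. Hence ${\cal D}\ne0$, and its order at the cusp is exactly
$$\sigma=\sum_{x\in{\cal X}}\Bigl(\frac{|x|^2}{2pq}-\frac m{24}\Bigr).$$

By (i) and induction on the weight, every $Z_x(v)$ is a $\C[E_4,E_6]$--linear combination of the $Z_x(v_i)$, with coefficients independent of $x$. By (ii), the matrix $(Z_x(v_i))$ then satisfies a linear differential equation with holomorphic coefficients. So ${\cal D}$ has no zeros.

By (iii), ${\cal D}$ is modular of weight $E$ with a character. A power of ${\cal D}/\eta^{2E}$ is thus a modular function without zeros or poles in the upper half plane, and hence a constant. It follows that $E=12\sigma$.

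It remains to average $|x|^2$ over $\Pi$. We have $x=\sum_{i=1}^n\nu_i\omega_i$, where $\omega_n=0$. For the uniform distribution on $\Pi$, the vectors $\alpha$ and $\beta$ are independent, and $\nu$ has mean zero. The covariance matrix of $\alpha$ is
$$\frac{pa}{n(n+1)}\Bigl(\delta_{ij}-\frac1n\Bigr),$$
and that of $\beta$ is the same with $qb$ in place of $pa$. Moreover
$$\sum_i|\omega_i|^2-\frac{|\rho|^2}n=\frac{n^2-1}{12}.$$
So the mean of $|x|^2$ is $pq\,m\,(qa+pb)/(12n)$. Since $qa+pb=2ab+n(a+b)$, the formula for $E$ follows. $\Box$

\medskip
In particular, the vectors $(Z_x(v))_x$ span a free $\C[E_4,E_6]$--module, whose generators have the weights $e_i$. We can now determine these weights.

\begin{theorem}\label{series}
The Hilbert series of $R(W_n(p,q))$ is given by (\ref{hilb}).
\end{theorem}
{\em Proof.} Both $K$ and $[n]H$ take the value $D$ at $t=1$. Hence $(K-[n]H)/(1-t)$ is a polynomial, and its value at $t=1$ is $([n]H)'(1)-K'(1)$.

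The Gaussian binomial coefficient in $K$ has mean degree $bm/2$. Each of the $n$ variables of $h_a$ has mean exponent $a/n$. Therefore
$$\frac{K'(1)}D=\frac{bm}2+\frac an\sum_{l=1}^m(b+l)=\frac m2\Bigl(\frac{2ab}n+a+b\Bigr).$$
By Theorem \ref{torus}, $([n]H)'(1)/D=m/2+nE/D$ is the same number. So the polynomial vanishes at $t=1$. Its coefficients are non-negative by Proposition \ref{ineq}, and therefore it is zero. $\Box$

\medskip
For $n=2$, formula (\ref{hilb}) is the Hilbert series of $\C[\omega]/(\omega^{(p-1)(q-1)/2})$, where the Virasoro element $\omega$ has degree $2$. For $p=n$ it is a rational $t$-Catalan number. For the three-state Potts algebra $W_3(4,5)$ it equals $1+t^2+t^3+t^4+t^5+t^6$, whose value $6$ at $t=1$ agrees with [ALY].

\end{document}
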